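\documentclass[12pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=1in]{geometry}
\def\R{{\mathbb R}}
\def\bu{{\bf u}}
\def\bq{{\bf q}}
\def\bd{{\bf d}}
\def\bV{{\bf V}}
\def\bD{{\bf D}}
\def\be{{\bf e}}
\def\bxi{{\boldsymbol\xi}}
\def\cV{{\mathcal V}}
\def\cT{{\mathcal T}}
\def\cX{{\mathcal X}}
\def\cD{{\mathcal D}}
\def\eps{\varepsilon}
\newcommand{\tn}[1]{|\!|\!|#1|\!|\!|}
\newtheorem{definition}{Definition}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\numberwithin{equation}{section}

\begin{document}
\title{Global weak solutions and wall contact in a fluid-multi-layered-structure interaction problem}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A viscous incompressible fluid, driven by inlet and outlet dynamic pressure, interacts with a moving wall made of a thin and a thick elastic layer. For a 2D channel whose thin layer obeys the wave equation, Muha and \v{C}ani\'c constructed weak solutions up to the first time at which the radius of the channel vanishes. We remove this restriction: weak solutions exist for all times and all data of finite energy. The thin layer may also be massless or viscoelastic, and if it has bending stiffness the result holds in 3D as well. We then study contact in 2D. At every time the contact set is nowhere dense, with an explicit lower bound for the amount of fluid over any interval. If the thin layer has bending stiffness, no weak solution ever reaches contact. If it is a viscoelastic membrane, there are data for which every weak solution reaches contact in finite time, in spite of the no-slip condition. Whether contact can occur for the undamped wave equation remains open.
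\end{abstract}

\section{Introduction}
\subsection{Problem definition}
We work in dimension $n=2$ or $n=3$. The horizontal variable is $x=z\in\omega=(0,1)$ if $n=2$, and $x=(z,y)\in\omega=(0,1)\times\R/{\mathbb Z}$ if $n=3$. The vertical variable is $r$, and we split vectors as $\bu=(\bu',u_r)$. The wall has vertical displacement $\eta(t,x)$, the channel has radius $h=1+\eta$, and the fluid fills
$$\Omega_F(t)=\{(x,r):x\in\omega,\ 0<r<h(t,x)\}.$$
With $\boldsymbol\sigma=-p{\bf I}+2\bD(\bu)$, where $\bD$ is the symmetric gradient, the flow obeys
\begin{equation}\label{NS}
{\bf FLUID:}\qquad \partial_t\bu+(\bu\cdot\nabla)\bu=\nabla\cdot\boldsymbol\sigma,\quad \nabla\cdot\bu=0\quad\text{in }\Omega_F(t).
\end{equation}
The layer next to the fluid has mass $m$, tension $\beta$, bending stiffness $\alpha$ and viscosity $\gamma$:
\begin{equation}\label{thin}
{\bf THIN\ STRUCTURE:}\qquad m\partial_{tt}\eta-\beta\Delta\eta+\alpha\Delta^2\eta-\gamma\Delta\partial_t\eta=f\quad\text{in }\omega .
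\end{equation}
We assume throughout that
\begin{equation}\label{H}
m,\alpha,\beta,\gamma\ge0,\qquad \alpha+\beta>0\ \text{ if }n=2,\qquad \alpha>0\ \text{ if }n=3 .
\end{equation}
The outer layer has reference domain $\Omega_S=\omega\times(1,2)$, displacement $\bd$ and stress ${\bf S}=2\bD(\bd)+(\nabla\cdot\bd){\bf I}$:
\begin{equation}\label{thick}
{\bf THICK\ STRUCTURE:}\qquad \partial_{tt}\bd=\nabla\cdot{\bf S}\quad\text{in }\Omega_S .
\end{equation}
As in \cite{MC}, the remaining physical constants are normalized to one. The three parts are joined by the following conditions.
\begin{itemize}
\item {\bf Kinematic coupling:} $\bu(t,x,h)=\partial_t\eta\,\be_r$ and $\bd(t,x,1)=\eta\,\be_r$.
\item {\bf Dynamic coupling:} $f=-\boldsymbol\sigma(t,x,h)(-\nabla\eta,1)\cdot\be_r+{\bf S}(t,x,1)\be_r\cdot\be_r$.
\end{itemize}
On the inlet and outlet $\Gamma_{in/out}$, that is for $z=0,1$ and $0<r<1$, the tangential velocity vanishes and $p+\frac12|\bu|^2=P_{in/out}(t)$, where $P=(P_{in},P_{out})\in L^2_{loc}([0,\infty))^2$. On the bottom, $u_r=0$ and $\partial_r\bu'=0$. For $z=0,1$ we require $\bd=0$, $\eta=0$ and, if $\alpha>0$, $\partial_z\eta=0$. Finally ${\bf S}\be_r=0$ for $r=2$.

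Let $\cV_W=H^1_0(\omega)$ if $\alpha=0$ and $\cV_W=H^2_0(\omega)$ if $\alpha>0$. Let $\cV_S$ be the space of $\bxi\in H^1(\Omega_S)^n$ which vanish for $z=0,1$ and whose trace on $r=1$ is vertical; we write this trace as $\bxi^\Gamma\be_r$. The initial values of $(\bu,\eta,\partial_t\eta,\bd,\partial_t\bd)$ satisfy
\begin{equation}\label{IC}
\begin{gathered}
\bu_0\in L^2(\Omega_F(0)),\quad \eta_0\in\cV_W,\quad v_0\in L^2(\omega),\quad \bd_0\in\cV_S,\quad \bV_0\in L^2(\Omega_S),\\
\bd_0^\Gamma=\eta_0,\qquad h_0=1+\eta_0>0\ \text{ on }\overline\omega .
\end{gathered}
\end{equation}
The problem of Muha and \v{C}ani\'c \cite{MC} is the case $n=2$, $m=\beta=1$, $\alpha=\gamma=0$. The terms with $\alpha$ and $\gamma$ belong to the Koiter model that they also describe.

\subsection{Motivation}
The model was proposed in \cite{MC} for blood flow in an artery with a layered wall. The main theorem there gives a weak solution on an interval $(0,T)$, where either $T=\infty$ or $\min h(t,\cdot)\to0$ as $t\to T$. A compliant vessel under strong suction can come close to collapse, so the second alternative cannot be dismissed on physical grounds. We ask whether the solution survives contact, how large the contact set can be, and whether contact occurs at all.

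\subsection{Literature review}
Weak solutions up to the first contact were constructed for plates by Chambolle, Desjardins, Esteban and Grandmont \cite{CDEG} and by Grandmont \cite{G}, for shells in \cite{MC13,LR}, and for the layered wall in \cite{MC}. Local strong solutions for a wall governed by the wave equation were obtained in \cite{GHL}.

Continuation through contact was achieved for rigid bodies in \cite{SST}. Casanova, Grandmont and Hillairet \cite{CGH} achieved it for a 2D periodic channel under a beam, and theirs is the closest existence result to ours. It requires $\alpha>0$, because its compactness argument uses a Lipschitz wall. For a 3D plate, Bukal, Kukavica, Li and Muha \cite{BKLM2} obtained global weak solutions under a bound on the initial energy that rules out contact. Compressible fluids with contact are treated in \cite{KMT,Tr}.

Under the no-slip condition a smooth rigid body does not reach a wall \cite{Hi}, whereas a sufficiently rough one can \cite{GVH}. Grandmont and Hillairet \cite{GH} excluded contact for strong solutions with a damped periodic beam, and conditional results appear in \cite{BR,BKLM1}. Recently Liu \cite{Liu} removed the damping, again for periodic strong solutions. Tawri and Ward \cite{TW} proved finite-time contact for a beam with Navier slip.

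The present paper contains four results.
\begin{enumerate}
\item Under \eqref{H} a weak solution exists on $(0,\infty)$ for all data \eqref{IC} (Theorem~\ref{main}). In particular, the main theorem of \cite{MC} holds with $T=\infty$, contact being understood as in \cite{CGH}. The theorem also covers large data in 3D, and a thin layer without mass.
\item For $n=2$ the contact set is nowhere dense at every time (Theorem~\ref{size}).
\item For $n=2$ and $\alpha>0$ no weak solution reaches contact (Theorem~\ref{nocontact}). This extends the distance estimate of \cite{Liu} to all weak solutions of finite energy, with clamped ends, arbitrary pressure data and a thick layer.
\item For $n=2$, $\alpha=0$ and $m,\beta,\gamma>0$, contact does occur for some data (Theorem~\ref{contact}). We know of no earlier example with a deformable wall and the no-slip condition.
\end{enumerate}
We do not decide whether contact can occur when $\alpha=\gamma=0$.

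We follow \cite{CDEG,CGH} in continuing the fluid velocity above the wall by the wall velocity, and \cite{MC13,MC} in discretizing time with the domain frozen at each step. Our scheme is Eulerian and does not need a positive radius. Compactness is proved at almost every fixed time, and uses no property of the wall except continuity. Theorem~\ref{nocontact} rests on the test function of \cite{GH} and on Liu's idea of regularizing it by an elliptic equation whose length scale depends on $h$. Theorem~\ref{contact} is inspired by the role of roughness in \cite{GVH}. There the rough shape is rigid, while here we must show that it persists.

\section{The energy of the coupled problem}
Write $v=\partial_t\eta$, and let $\|\cdot\|$ denote the $L^2$ norm. For $\nabla\bu$ and $\bD(\bu)$ this norm is always taken over the fluid domain. Put
$$a_W(\eta,\psi)=\int_\omega\beta\nabla\eta\cdot\nabla\psi+\alpha\Delta\eta\Delta\psi,\qquad
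a_S(\bd,\bxi)=\int_{\Omega_S}2\bD(\bd):\bD(\bxi)+(\nabla\cdot\bd)(\nabla\cdot\bxi),$$
and $\langle P,\bq\rangle=P_{in}\int_{\Gamma_{in}}q_z-P_{out}\int_{\Gamma_{out}}q_z$. The forms $a_W$ and $a_S$ are coercive on $\cV_W$ and $\cV_S$. The energy is
$$E=\tfrac12\Big(\|\bu\|^2_{L^2(\Omega_F(t))}+m\|v\|^2+\|\partial_t\bd\|^2+a_W(\eta,\eta)+a_S(\bd,\bd)\Big).$$
Smooth solutions satisfy $E'+\|\nabla\bu\|^2+\gamma\|\nabla v\|^2=\langle P,\bu\rangle$; compare \cite{MC}. We need to bound the right-hand side with a constant that does not degenerate at contact. Let $\Sigma=\omega\times(0,\infty)$ and $\Sigma_M=\omega\times(0,M)$.

\begin{lemma}\label{pressure}
If $u_z\in H^1(\Sigma)$ has zero trace on $\partial\omega\times(1,\infty)$, then
$$|\langle P,\bu\rangle|\le\tfrac12\|\nabla u_z\|_{L^2(\Sigma)}^2+\tfrac\pi2|P|^2 .$$
\end{lemma}
\begin{proof}
Join the points $(z,r)=(0,1-s)$ and $(0,1+s)$ by a half circle centered at $(0,1)$. Integrate $\nabla u_z$ along it, then over $s\in(0,1)$, and over $y$ if $n=3$. This bounds $|\int_{\Gamma_{in}}u_z|$ by the integral of $|\nabla u_z|$ over a set of measure $\pi/2$, hence by $(\pi/2)^{1/2}\|\nabla u_z\|$. The outlet is treated in the same way, and Young's inequality concludes.
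\end{proof}

The resulting energy inequality, with $E_0$ the energy of the data, is
\begin{equation}\label{EE}
E(t)+\int_0^t\Big(\tfrac12\|\nabla\bu\|^2+\gamma\|\nabla v\|^2\Big)\le E_0+\frac\pi2\int_0^t|P|^2 .
\end{equation}

\section{Weak solutions}
\subsection{Notation and function spaces}
Let $h\in C(\overline\omega)$ with $h=1$ on $\partial\omega$. No sign is assumed. Set
$$\Omega_h=\{(x,r)\in\Sigma:r<h(x)\},\qquad O_h=\{(x,r)\in\overline\omega\times[0,\infty):r<h(x)\}.$$
The space $\cV_F(h)$ consists of the fields $\bu$ on $\Sigma$ such that
\begin{equation}\label{V}
\bu'\in H^1(\Sigma),\qquad \bu'=0\ \text{a.e. outside }\Omega_h,\qquad u_r(x,r)=-\int_0^r\nabla_x\cdot\bu'(x,s)\,ds,
\end{equation}
$\nabla_xu_r\in L^2(\Omega_h)$, and the components other than $u_z$ vanish on $\Gamma_{in/out}$. Since $\nabla\bu'=0$ a.e.\ outside $\Omega_h$, we have $\bu=\bu^\Gamma(x)\be_r$ there, for a scalar function $\bu^\Gamma$. This function vanishes a.e.\ on $\{h\le0\}$.

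On almost every vertical line, $\bu'$ vanishes at the wall and $u_r$ vanishes at the bottom. Hence \eqref{V} alone implies
\begin{equation}\label{col}
\sup_r|\bu|^2\le h^+\int_0^\infty|\partial_r\bu|^2dr,\qquad
\|\bu^\Gamma\|^2\le\|\bu\|_*^2:=\int_\omega\sup_r|\bu|^2dx\le2\|\bu\|_{L^2(\Omega_h)}\|\partial_r\bu\| .
\end{equation}
To \emph{reflect} a field across $z=0,1$ means to continue $u_z$ evenly and the other components oddly. Across $r=0$ we continue $\bu'$ evenly and $u_r$ oddly. Both operations preserve incompressibility.

Let $\cT$ be the set of fields $\bq$ with $\bq'\in C_c^\infty(\overline\omega\times[0,\infty))$ and $q_r$ given by \eqref{V}, such that $\partial_zq_z=0$ and $q_y=0$ near $z=0,1$. For these fields $\bq^\Gamma\in C_c^\infty(\omega)$. Let $\cT(h)=\{\bq\in\cT:\operatorname{supp}\bq'\subset O_h\}$.

\begin{lemma}\label{dense}
For each $\bu\in\cV_F(h)$ there are $\bq_j\in\cT(h)$ with $\bq_j'\to\bu'$ in $H^1(\Sigma)$. Consequently $\|\bq_j-\bu\|_*\to0$.
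\end{lemma}
\begin{proof}
The translates $\bu'(x,r+\eps)$ tend to $\bu'$ in $H^1(\Sigma)$ and are supported in the compact subset $\{r\le h-\eps\}$ of $O_h$. Reflect them and mollify with an even kernel. This gives smooth approximations ${\bf g}$ with compact support in $O_h$ and with $g_y=0$ for $z=0,1$.

Now replace $z$ by $\theta_j(z)$ in ${\bf g}$. Here $\theta_j:[0,1]\to[0,1]$ is smooth, equals $0$ near $0$ and $1$ near $1$, and $\theta_j'\to1$ boundedly a.e. The new fields tend to ${\bf g}$ in $H^1$, and for large $j$ they are horizontal parts of elements of $\cT(h)$. The last assertion follows from \eqref{col}.
\end{proof}

The approximate solutions will be sought in
$$\cX(h)=\{(\bq,\bxi)\in\cV_F(h)\times\cV_S:\ \bq\in H^1(\Sigma_M)\ \text{for all }M,\ \ \bq^\Gamma=\bxi^\Gamma\in\cV_W\}.$$
Outside $\Omega_h$ we have $\nabla\bq=\nabla(\bq^\Gamma\be_r)$ a.e. So $\cX(h)$ is a Hilbert space with squared norm $\|\nabla\bq\|^2+a_W(\bq^\Gamma,\bq^\Gamma)+a_S(\bxi,\bxi)$, and this norm controls $\|\bq\|_{H^1(\Sigma_M)}$. The Korn equality of \cite{CDEG,MC} remains true in this space.

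\begin{lemma}\label{korn}
If $(\bq,\bxi)\in\cX(h)$, then $2\|\bD(\bq)\|^2=\|\nabla\bq\|^2$.
\end{lemma}
\begin{proof}
Since $\nabla\cdot\bq=0$,
$$2|\bD(\bq)|^2-|\nabla\bq|^2=\sum_{i\ne j}(\partial_iq_j\,\partial_jq_i-\partial_iq_i\,\partial_jq_j).$$
This expression vanishes a.e.\ outside $\Omega_h$ and is even under the reflections. After reflection, each summand is the Jacobian of two $H^1_{loc}$ functions that are periodic in $x$, one of which has bounded support in $r$. Its integral is therefore zero.
\end{proof}

\subsection{Weak solutions on the moving domain}
Let $b(\bu,{\bf w},\bq)=\frac12\int\big((\bu\cdot\nabla){\bf w}\cdot\bq-(\bu\cdot\nabla)\bq\cdot{\bf w}\big)$, the integral being taken over the current fluid domain. Given a continuous radius $h(t,x)$, we call $(\bq,\bxi)$ a \emph{test pair} if
\begin{itemize}
\item $\bq'$ is smooth, with compact support in $\{(t,x,r):t\ge0,\ (x,r)\in O_{h(t)}\}$, the component $q_r$ is given by \eqref{V}, and the components other than $q_z$ vanish for $z=0,1$;
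\item $\bxi\in C^1_c([0,\infty);\cV_S)$ and $\psi:=\bq^\Gamma=\bxi^\Gamma\in C^1_c([0,\infty);\cV_W)$.
\end{itemize}
As in \cite{CGH}, a test pair vanishes in the fluid and on the wall near the contact set $\{h=0\}$.

\begin{definition}\label{WS}
A triple $(\bu,\eta,\bd)$ is a weak solution on $(0,\infty)$ if the following hold.
\begin{enumerate}
\item $\eta$ is continuous, $h=1+\eta\ge0$, and $\eta(0)=\eta_0$, $\bd(0)=\bd_0$. Locally in time, $\eta\in L^\infty(\cV_W)$, $v=\partial_t\eta\in L^2(L^2)$, $\gamma v\in L^2(H^1_0)$, and $\bd\in L^\infty(\cV_S)\cap W^{1,\infty}(L^2)$.
\item For a.e.\ $t$ we have $\bu(t)\in\cV_F(h(t))$, $\bu^\Gamma=v$, $\bd^\Gamma=\eta$, and \eqref{EE} holds.
\item Every test pair satisfies
\begin{equation}\label{VF}
\begin{split}
\int_0^\infty\Big[&-\int_{\Omega_F(t)}\bu\cdot\partial_t\bq+b(\bu,\bu,\bq)+2\int_{\Omega_F(t)}\bD(\bu):\bD(\bq)-\frac12\int_\omega v^2\psi\\
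&-m\int_\omega v\,\partial_t\psi+a_W(\eta,\psi)+\gamma\int_\omega\nabla v\cdot\nabla\psi-\int_{\Omega_S}\partial_t\bd\cdot\partial_t\bxi+a_S(\bd,\bxi)\Big]dt\\
&=\int_0^\infty\langle P,\bq\rangle\,dt+\int_{\Omega_F(0)}\bu_0\cdot\bq(0)+m\int_\omega v_0\psi(0)+\int_{\Omega_S}\bV_0\cdot\bxi(0).
\end{split}
\end{equation}
\end{enumerate}
\end{definition}

Identity \eqref{VF} is the one in \cite[Definition 1]{MC}. (In the arXiv version of that paper, $\partial_t\bd$ is misprinted as $\bd$ in the inertia of the thick layer.)

\subsection{Weak solutions before contact}\label{before}
In this subsection $n=2$, $h>0$ on $[0,T]\times[0,1]$, and $M>\max h$. We use two facts about functions $f\in H^1(\Omega_h)$, where $h\in H^1(0,1)$ is positive. Both are checked first for functions smooth up to the boundary, which are dense because the boundary is continuous.

(F1) \emph{$\|f\|_{L^4(\Omega_h)}\le C\|f\|_{H^1(\Omega_h)}$, where $C$ depends on $\|h\|_{H^1}$ and $\min h$.} Indeed, $\tilde f(z,s)=f(z,sh(z))$ has $\partial_s\tilde f\in L^2$ and $\partial_z\tilde f=\partial_zf+sh_z\partial_rf\in L^1_zL^2_s$. Hence $\tilde f\in L^2_zL^\infty_s\cap L^\infty_zL^2_s\subset L^4$.

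(F2) \emph{If $f(z,h(z))=0$ a.e., then the extension of $f$ by zero is in $H^1(\Sigma_M)$.} Indeed, the boundary terms in an integration by parts against $\zeta\in C_c^\infty(\Sigma_M)$ are $\int(f\zeta)(z,h)h_z\,dz$ and $\int(f\zeta)(z,h)\,dz$. They are continuous on $H^1(\Omega_h)$.

\begin{lemma}\label{wide}
Let $\bq\in L^\infty(0,T;H^1(\Sigma_M))\cap H^1(0,T;L^2(\Sigma_M))$ be divergence free, with $q_z=0$ above the wall and $q_r=0$ on the bottom and the sides. Let $\bxi\in L^2(0,T;\cV_S)\cap H^1(0,T;L^2)$ and $\psi=\bq^\Gamma=\bxi^\Gamma\in L^2(0,T;\cV_W)$.

{\rm(a)} If $\alpha=0$ and the pair vanishes near $t=T$, then a weak solution satisfies \eqref{VF}.

{\rm(b)} If $\bq$ vanishes near $z=0,1$, then $\Lambda=\int_{\Omega_F}\bu\cdot\bq+m\int_\omega v\psi+\int_{\Omega_S}\partial_t\bd\cdot\bxi$ agrees a.e.\ with an absolutely continuous function. Its initial value is given by the data, and
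\begin{equation}\label{mom}
\begin{split}
\Lambda'={}&\int_{\Omega_F}\big(\bu\cdot\partial_t\bq+(\bu\cdot\nabla)\bq\cdot\bu-\nabla\bu:\nabla\bq\big)\\
&+m\int_\omega v\,\partial_t\psi-a_W(\eta,\psi)-\gamma\int_\omega v_z\psi_z+\int_{\Omega_S}\partial_t\bd\cdot\partial_t\bxi-a_S(\bd,\bxi).
\end{split}
\end{equation}
\end{lemma}
\begin{proof}
In case (b), multiply the pair by a smooth function of $t$ that vanishes near $T$. In both cases replace $\bq$ by $(\lambda q_z(t,z,\lambda r),q_r(t,z,\lambda r))$ with $\lambda>1$. This keeps $\psi$ and makes $q_z$ vanish for $r>h/\lambda$. Reflect in space, continue evenly across $t=0$, and mollify in $(t,z,r)$. Mollify $\bxi$ in $t$, and add a field of the form $\varphi(t,z)\be_r$ to restore the equality of the traces.

This produces test pairs which converge in the $L^2$ and $H^1$ spaces of the statement, with $\bq$ bounded in $L^\infty(H^1)$. By (F1) and dominated convergence we can pass to the limit in \eqref{VF}.

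For (b) it remains to rewrite two terms when $\bq$ is smooth. First,
$$2\bD(\bu):\bD(\bq)-\nabla\bu:\nabla\bq=(\partial_zu_r\,\partial_rq_z-\partial_ru_r\,\partial_zq_z)+(\partial_ru_z\,\partial_zq_r-\partial_zu_z\,\partial_rq_r),$$
and each bracket integrates to zero by parts. Second, let $f=\bu\cdot\bq$. Lemma~\ref{dense} gives $\int u_z\partial_zf=-\int f\partial_zu_z=\int f\partial_ru_r$. Hence $\int\bu\cdot\nabla f=\int\partial_r(u_rf)=\int v^2\psi$, and so
$$b(\bu,\bu,\bq)-\tfrac12\int v^2\psi=-\int(\bu\cdot\nabla)\bq\cdot\bu.\qedhere$$
\end{proof}

The test functions of \cite{MC} are $H^1$ fields on the moving domain with trace $\psi\be_r$ on the wall. Apply (F2), and the same argument in the variable $t$, to $\bq-\psi\be_r$. This shows that, once continued by $\psi\be_r$, they are covered by Lemma~\ref{wide}(a). Thus, before contact, a weak solution in our sense is a weak solution in the sense of \cite{MC}.

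\section{Approximate solutions}
Let $\tau=1/N$ and $t_k=k\tau$, and let $P^k$ be the mean of $P$ over $(t_k,t_{k+1})$. We start from the data \eqref{IC}. We write $h^k=1+\eta^k$, denote by $\chi^k$ the indicator function of $\Omega_{h^k}$, and set $\chi^{-1}=\chi^0$.

At step $k\ge0$ we look for $(\bu^{k+1},\bV^{k+1})\in\cX(h^k)$, and put
$$v^{k+1}=(\bu^{k+1})^\Gamma,\qquad \eta^{k+1}=\eta^k+\tau v^{k+1},\qquad \bd^{k+1}=\bd^k+\tau\bV^{k+1}.$$
We require that, for all $(\bq,\bxi)\in\cX(h^k)$ and $\psi=\bq^\Gamma$,
\begin{equation}\label{scheme}
\begin{split}
&\frac1\tau\int_\Sigma\Big(\frac{\chi^k+\chi^{k-1}}2\bu^{k+1}-\chi^{k-1}\bu^k\Big)\cdot\bq+b^k(\bq)+2\int_\Sigma\chi^k\bD(\bu^{k+1}):\bD(\bq)\\
&\quad+\frac m\tau\int_\omega(v^{k+1}-v^k)\psi+a_W(\eta^{k+1},\psi)+\gamma\int_\omega\nabla v^{k+1}\cdot\nabla\psi\\
&\quad+\frac1\tau\int_{\Omega_S}(\bV^{k+1}-\bV^k)\cdot\bxi+a_S(\bd^{k+1},\bxi)=\langle P^k,\bq\rangle .
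\end{split}
\end{equation}
Here $b^0=0$, and $b^k(\bq)=b(\bu^k,\bu^{k+1},\bq)$ is taken over $\Omega_{h^k}$ for $k\ge1$. The radius $h^k$ is allowed to change sign. Let $E^k$ be the energy of the $k$-th iterate, with fluid part $\frac12\int\chi^{k-1}|\bu^k|^2$.

\begin{proposition}\label{disc}
Problem \eqref{scheme} has a unique solution for every $k\ge0$, and
$$E^{k+1}+\tau\Big(\tfrac12\|\nabla\bu^{k+1}\|^2_{L^2(\Omega_{h^k})}+\gamma\|\nabla v^{k+1}\|^2\Big)\le E^k+\frac\pi2\int_{t_k}^{t_{k+1}}|P|^2 .$$
\end{proposition}
\begin{proof}
The problem is linear. Its bilinear form is continuous because $H^1(\Sigma_M)\subset L^4(\Sigma_M)$. It is coercive by Lemma~\ref{korn} and the skew symmetry of $b$. So the Lax--Milgram lemma applies.

Test with $\tau(\bu^{k+1},\bV^{k+1})$. The first term becomes
$$\tfrac12\int\chi^k|\bu^{k+1}|^2-\tfrac12\int\chi^{k-1}|\bu^k|^2+\tfrac12\int\chi^{k-1}|\bu^{k+1}-\bu^k|^2 .$$
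For the structure use $(a-c)a\ge\frac12(a^2-c^2)$. Lemmas~\ref{pressure} and~\ref{korn} finish the proof.
\end{proof}

For later use we write the first term of \eqref{scheme} as
\begin{equation}\label{R}
\frac1\tau\int(\chi^k\bu^{k+1}-\chi^{k-1}\bu^k)\cdot\bq-R^k(\bq),\qquad R^k(\bq)=\frac1{2\tau}\int(\chi^k-\chi^{k-1})\bu^{k+1}\cdot\bq .
\end{equation}
We have $R^0=0$, and $|R^k(\bq)|\le\frac12\|\bq\|_{\infty}\|v^k\|\,\|\bu^{k+1}\|_*$ for $k\ge1$.

\section{Convergence of approximate solutions}
For $t\in(t_k,t_{k+1}]$ define
$$(\bu_N,v_N,\eta_N,\bd_N,\bV_N)=(\bu^{k+1},v^{k+1},\eta^{k+1},\bd^{k+1},\bV^{k+1}),\qquad h_N=h^k,\qquad\chi_N=\chi^k .$$
Thus $\bu_N(t)\in\cV_F(h_N(t))$. We argue on a bounded interval $(0,T)$; a diagonal argument then covers $(0,\infty)$. Proposition~\ref{disc} bounds the energy and the dissipation. By \eqref{col},
\begin{equation}\label{L4}
\int_0^T\big(\|\bu_N\|_*^4+\|v_N\|^4\big)\,dt\le C,
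\end{equation}
and this holds also when $m=0$.

The piecewise linear interpolant of $(\eta^k)$ is bounded in $L^\infty(0,T;\cV_W)$ and has time derivative $v_N$. By \eqref{H}, $\cV_W$ embeds compactly in $C(\overline\omega)$. The Arzel\`a--Ascoli theorem therefore gives a subsequence for which
\begin{equation}\label{unif}
h_N\to h=1+\eta\quad\text{uniformly on }[0,T]\times\overline\omega,
\end{equation}
with $h$ continuous. Fix $M>1+\sup h_N$, and let $\chi$ be the indicator function of $\{0<r<h\}$. Then $\chi_N\to\chi$ a.e.

Along a further subsequence, $\bu_N\rightharpoonup\bu$ in $L^2((0,T)\times\Sigma_M)$ and $\bu_N'\rightharpoonup\bu'$ in $L^2(0,T;H^1(\Sigma))$. The structure variables converge weakly in their energy spaces, with $v_N\rightharpoonup v=\partial_t\eta$ and $\bV_N\rightharpoonup\partial_t\bd$. By \eqref{unif}, every compact subset of $\{r<h\}$ lies in $\{r<h_N\}$ for large $N$. This identifies the weak limit of the gradients:
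\begin{equation}\label{grad}
\chi_N\nabla\bu_N\rightharpoonup\chi\nabla\bu\quad\text{in }L^2((0,T)\times\Sigma_M).
\end{equation}
It also shows that $\bu(t)\in\cV_F(h(t))$ and $\bu^\Gamma=v$ for a.e.\ $t$. In particular $\partial_th=0$ a.e.\ on $\{h\le0\}$. The negative part of $h$ is therefore constant in time, and so $h\ge0$. Inequality \eqref{EE} follows from Proposition~\ref{disc} by weak lower semicontinuity.

\subsection{Strong convergence of the velocities}
We first prove compactness in space, uniformly up to contact.

\begin{lemma}\label{space}
Let $h_j\to h$ in $C(\overline\omega)$, and let $\bu_j\in\cV_F(h_j)$ satisfy $\|\nabla\bu_j\|\le K$. Then a subsequence converges in the norm $\|\cdot\|_*$ to an element of $\cV_F(h)$.
\end{lemma}
\begin{proof}
By \eqref{col}, $\|\bu_j\|_*\le CK$. As above, a subsequence converges weakly to some ${\bf w}\in\cV_F(h)$.

Fix $\eps>0$. The compact set $\{0\le r\le h-\eps\}$ is covered by finitely many boxes that lie in $O_{h_j}$ for large $j$. On these boxes $\bu_j\to{\bf w}$ in $L^2$ by Rellich's theorem. Put $g_j=\max(h,h_j)$. For large $j$ the rest of $\Omega_{g_j}$ meets each vertical line in a segment of length at most $2\eps$. Hence
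$$\limsup_j\|\bu_j-{\bf w}\|^2_{L^2(\Omega_{g_j})}\le2\eps\limsup_j\|\bu_j-{\bf w}\|_*^2\le CK^2\eps .$$
Let $\eps\to0$, and apply \eqref{col} to $\bu_j-{\bf w}$ with the radius $g_j$.
\end{proof}

Choose a countable set $\cT_0\subset\cT$ as follows. For each finite union $O$ of relatively open boxes with rational vertices, include a countable subset of $\{\bq\in\cT:\operatorname{supp}\bq'\subset O\}$ that is dense for the norm $\|\bq'\|_{H^1}$. Then Lemma~\ref{dense} holds, for every $h$, with $\bq_j\in\cT_0\cap\cT(h)$.

\begin{lemma}\label{time}
For a.e.\ $t$ and all $\bq\in\cT_0\cap\cT(h(t))$,
$$f_N(t):=\int\chi_N\bu_N(t)\cdot\bq+m\int v_N(t)\bq^\Gamma\ \longrightarrow\ f(t):=\int\chi\bu(t)\cdot\bq+m\int v(t)\bq^\Gamma .$$
\end{lemma}
\begin{proof}
Fix $\bq\in\cT_0$. The set of times at which $\bq\in\cT(h(t))$ is open. Let $J$ be a compact interval in it. For large $N$ we may test \eqref{scheme}, at all steps meeting $J$, with $\bq$ and
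\begin{equation}\label{layer}
\bxi=\bq^\Gamma e^{-(r-1)/\sigma}\be_r,\qquad 0<\sigma\le1 .
\end{equation}
The momentum $\int\bV_N\cdot\bxi$ of the thick layer is $O(\sigma^{1/2})$. By \eqref{L4} and Proposition~\ref{disc}, the terms $R^k$, $b^k$ and all terms without a difference quotient are bounded in $L^{4/3}$ as functions of time. Summing over the steps, we get
$$|f_N(t)-f_N(s)|\le C\sigma^{1/2}+C_\sigma(|t-s|+\tau)^{1/4},\qquad s,t\in J .$$
Since $\sigma$ is arbitrary and $f_N\rightharpoonup f$ in $L^2(J)$, the sequence $f_N$ converges uniformly on $J$ to a continuous representative of $f$. Countably many pairs $(\bq,J)$ suffice.
\end{proof}

\begin{proposition}\label{strong}
$\int_0^T\|\bu_N-\bu\|_*^2\,dt\to0$. In particular $v_N\to v$ in $L^2((0,T)\times\omega)$.
\end{proposition}
\begin{proof}
Fix a time $t$ at which Lemma~\ref{time} holds and $\bu(t)\in\cV_F(h(t))$. Consider any subsequence along which $\|\nabla\bu_N(t)\|\le K$. By Lemma~\ref{space} it has a further subsequence converging in $\|\cdot\|_*$ to some ${\bf w}\in\cV_F(h(t))$. By Lemma~\ref{time},
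$$\int_{\Omega_F(t)}({\bf w}-\bu(t))\cdot\bq+m\int_\omega({\bf w}-\bu(t))^\Gamma\bq^\Gamma=0\qquad\text{for all }\bq\in\cT_0\cap\cT(h(t)).$$
Letting $\bq\to{\bf w}-\bu(t)$ by Lemma~\ref{dense}, we find ${\bf w}=\bu(t)$. Thus, for every $K$,
$$\|\bu_N(t)-\bu(t)\|_*\,{\bf 1}_{\{\|\nabla\bu_N(t)\|\le K\}}\to0\qquad\text{for a.e. }t .$$
The set of times with $\|\nabla\bu_N(t)\|>K$ has measure at most $C/K^2$. So $\|\bu_N-\bu\|_*\to0$ in measure, and \eqref{L4} gives convergence in $L^2(0,T)$.
\end{proof}

By continuity of translations in $L^2$, the shifted functions $\bu_N(\cdot-\tau)$ and $v_N(\cdot-\tau)$ have the same strong limits.

\section{The limiting problem and weak solution}
Let $(\bq,\bxi)$ be a test pair for the limit radius $h$. By \eqref{unif}, $(\bq(t_k),\bxi(t_k))\in\cX(h^k)$ for all $k$ once $N$ is large. Insert this pair in \eqref{scheme}, multiply by $\tau$ and sum over $k$. Summation by parts turns the difference quotient in \eqref{R} into
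$$-\int_{\Omega_F(0)}\bu_0\cdot\bq(0)-\int_0^\infty\!\!\int\chi_N\bu_N\cdot\partial_t\bq ,$$
and acts in the same way on the inertia of the two layers. The linear terms converge by weak convergence. The terms $b^k$ converge by \eqref{grad} and Proposition~\ref{strong}.

It remains to treat $R^k$. Let $N$ be large. On a vertical line that meets the support of $\bq'(t_k)$, both $h^{k-1}$ and $h^k$ lie above that support. On every other vertical line $\bq(t_k)=0$. Hence, for $k\ge1$,
$$R^k(\bq(t_k))=\frac12\int_\omega v^k\,\overline u^{\,k+1}\psi(t_k),$$
where $\overline u^{\,k+1}(x)$ is the mean of $u_r^{k+1}(x,\cdot)$ between $h^{k-1}(x)$ and $h^k(x)$. On the support of $\psi(t_k)$,
$$|\overline u^{\,k+1}-v^{k+1}|\le\|h^k-h^{k-1}\|_\infty^{1/2}\,\|\partial_ru_r^{k+1}(x,\cdot)\|_{L^2(0,\infty)} .$$
The right-hand side tends to zero in $L^2_{t,x}$. Therefore $\tau\sum_kR^k(\bq(t_k))\to\frac12\iint v^2\psi$, and \eqref{VF} follows. Together with Section~\ref{before}, this proves our main result.

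\begin{theorem}[Main Theorem]\label{main}
Let $n\in\{2,3\}$ and assume \eqref{H}. For all data \eqref{IC} and all $P_{in},P_{out}\in L^2_{loc}([0,\infty))$ there is a weak solution on the whole interval $(0,\infty)$, in the sense of Definition~\ref{WS}. In particular it satisfies the energy inequality \eqref{EE} for a.e.\ $t>0$.

If $n=2$, $m=\beta=1$ and $\alpha=\gamma=0$, it is a weak solution in the sense of \cite{MC} up to the first contact time, if there is one.
\end{theorem}

\section{Contact in two dimensions}
From now on $n=2$, and $(\bu,\eta,\bd)$ is \emph{any} weak solution. The flux $Q=\int_0^\infty u_z\,dr$ satisfies $Q_z=-v$, by \eqref{V}.

\subsection{The size of the contact set}
\begin{theorem}\label{size}
Let $h_*=\min h_0$. For every $t>0$ and every interval $I\subset(0,1)$,
$$\int_Ih(t,z)\,dz\ \ge\ \frac{h_*|I|^2}{32}\exp\Big(-\frac{1024\,t}{|I|^2}\int_0^t\|\nabla\bu\|^2\Big).$$
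In particular $\{z:h(t,z)=0\}$ is nowhere dense for every $t$.
\end{theorem}
\begin{proof}
Define $\mu(s,z)=\int_0^zh(s,\zeta)\,d\zeta-\int_0^sQ(s',0)\,ds'$, so that $\mu_z=h$ and $\mu_s=-Q$. Let $a=\int_Ih(t,\cdot)$, and let $\mu_0$ be the midpoint of $\mu(t,I)$. For $\sigma>0$ put
$$L(s)=\int_0^1\Big(1-\frac2\sigma|\mu(s,z)-\mu_0|\Big)^+dz,\qquad J(s)=\{z:|\mu(s,z)-\mu_0|<\sigma/2\}.$$
Then $J$ is an interval, $L\le|J|$, and the fluid above $J$ has area at most $\sigma$. Moreover $L$ is absolutely continuous, $L(0)\le\sigma/h_*$, and $|L'|\le\frac2\sigma\int_J|Q|$.

Suppose that $L(s)\ge\sigma^{1/2}$, and take all norms over $J\times(0,\infty)$. With $X=\|\nabla u_z\|_{L^1}$,
$$\|u_z\|_{L^2}^2\le\int_J\sup_r|u_z|\,dz\int_0^\infty\sup_{z\in J}|u_z|\,dr\le X\Big(X+\frac{\|u_z\|_{L^1}}{|J|}\Big)\le X\big(X+\|u_z\|_{L^2}\big).$$
So $\|u_z\|_{L^2}\le2X$ and $\int_J|Q|\le2\sigma^{1/2}X$. Let $g(s,\sigma)$ be the mean over $(0,\sigma)$ of the decreasing rearrangement of $|\nabla u_z(s)|$ on $\Sigma$. Then $X\le\sigma g$, and thus $|L'|\le4\sigma^{1/2}g$ whenever $L\ge\sigma^{1/2}$. It follows that
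$$L(t)\le\max(\sigma/h_*,\sigma^{1/2})+4\sigma^{1/2}\int_0^tg(s,\sigma)\,ds .$$

Let $\sigma_0=h_*|I|^2/16$. If $2a\ge\sigma_0$ there is nothing to prove. For $2a<\sigma<\sigma_0$ we have $L(t)\ge|I|/2$, while the maximum above is at most $|I|/4$. By the Cauchy--Schwarz inequality,
$$\frac{|I|^2}{256\,\sigma}\le t\int_0^tg(s,\sigma)^2ds .$$
Integrate over $\sigma\in(2a,\sigma_0)$, and use Hardy's inequality $\int_0^\infty g^2d\sigma\le4\|\nabla u_z\|^2$.
\end{proof}

\subsection{Bending stiffness prevents contact}
\begin{theorem}\label{nocontact}
Let $\alpha>0$ and $m,\beta,\gamma\ge0$. For every $T<\infty$ there is $c>0$, depending only on $T$, $E_0$, $\min h_0$, $\|P\|_{L^2(0,T)}$ and the coefficients, such that every weak solution satisfies $h\ge c$ on $[0,T]\times[0,1]$.
\end{theorem}
\begin{proof}
By continuity it suffices to prove the bound on an interval $[0,T_1)$, $T_1\le T$, on which $h>0$. The constants in $\lesssim$ and $O(\cdot)$ depend only on the quantities in the statement. Put
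$$S=\int_0^1\frac{dz}h,\qquad \delta=\min_zh,\qquad \cD=1+\|\nabla\bu\|+\gamma^{1/2}\|v_z\|,$$
so that $\int_0^T\cD^2\lesssim1$. Continue $h$ by $1$ and $v$ by $0$ to all $z\in\R$. Then $\|h-1\|_{H^2(\R)}\lesssim1$, and
$$0\le h(z+s)\le h(z)+sh_z(z)+C|s|^{3/2}.$$
Taking $|s|=h(z)^{2/3}$ gives the first of the following bounds, and expanding at a minimum point gives the second. The last line follows from \eqref{col}.
\begin{equation}\label{geo}
\begin{gathered}
|h_z|\lesssim h^{1/3},\qquad 1\le\delta^{-1/3}\lesssim S,\\
\|\bu/h\|_{L^2(\Omega_F)}+\|v/h^{1/2}\|+\|Q/h^{3/2}\|_{L^2(0,1)}\lesssim\cD .
\end{gathered}
\end{equation}
Fix $\varphi\in C_c^\infty(0,1)$, independent of time, such that $h\ge1/2$ on the support of $1-\varphi$.

\medskip\noindent{\bf Step 1: a regularized slope.}
Primes on functions of $z$ denote $z$-derivatives. For $0<\kappa\le1$ let $\tn f=\|f\|+\kappa^{1/2}\|h^{3/2}f''\|$, with norms over $\R$. Integration by parts and \eqref{geo} give
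$$\|h^{3/4}f'\|^2\lesssim\|f\|\,\|h^{3/2}f''\|+\|f\|\,\|h^{3/4}f'\|,\qquad \|hf^2\|_\infty\lesssim\|f\|^2+\|f\|\,\|h^{3/4}f'\| .$$
Hence, uniformly in $\kappa$,
\begin{equation}\label{interp}
\|h^{3/4}f'\|+\|h^{1/2}f\|_\infty\lesssim\kappa^{-1/4}\tn f .
\end{equation}
Expand $\kappa\int f''(h^3f)''$ and $\kappa\int f''(h^3f')'$. By \eqref{geo}, the terms in which $h$ is differentiated are bounded by
$$C\kappa\|h^{3/2}f''\|\big(\|h^{3/4}f'\|+\|f\|+\|h^{1/2}f\|_\infty\big)\le C\kappa^{1/4}\tn f^2 .$$
We can therefore fix $\kappa$ so small that
\begin{equation}\label{coer}
\|f\|^2+\kappa\int f''(h^3f)''\ge\tfrac14\tn f^2,\qquad \|f\|^2+\kappa\int f''(h^3f')'\ge\tfrac14\tn f^2 .
\end{equation}

Let $F\in H^4(\R)$ be the solution of
\begin{equation}\label{F}
F+\kappa h^3F''''=h_z ,
\end{equation}
obtained from the Lax--Milgram lemma after division by $h^3$. This is a fourth-order version of the regularization in \cite{Liu}. With $w=F-h_z$ we have
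\begin{equation}\label{G}
-\int h_{zz}F'''=\int(F-w)F''''=\|F''\|^2+\kappa^{-1}\|w/h^{3/2}\|^2=:G .
\end{equation}
Testing \eqref{F} with $F$ and with $-F''$ gives $\tn F+\tn{F'}\lesssim1$, by \eqref{coer}. Next,
$$\|w/h^{3/4}\|^2=\kappa\int F'''(h^{3/2}w)'\lesssim\|w'\|+\|h_zw/h\|\lesssim1+\|w/h^{3/4}\|.$$
Together with \eqref{interp}, this yields
\begin{equation}\label{static}
\|F\|_{H^1}+\|h^{3/4}F''\|+\|h^{3/2}F'''\|+\|h^{1/2}F'\|_\infty+\|w/h^{3/4}\|\lesssim1 .
\end{equation}

We also claim that
\begin{equation}\label{err}
\int\Big(\frac{F'^2}h+\frac{F^2h_z^2}{h^3}+\frac{F^2h_{zz}^2}h\Big)\lesssim S(1+G).
\end{equation}
The first term is at most $S\|F'\|_\infty^2+\|F'\|^2$. For the second, put $X=\int F^4/h^3$. Then
$$X=\frac32\int\frac{F^2F'}{h^2}+\int\frac{F^3w}{h^3}\lesssim X^{1/2}\Big(\int\frac{F'^2}h+G\Big)^{1/2},$$
and $F^2h_z^2\lesssim F^4+w^2$. For the third, use $h_z^2/h\lesssim\delta^{-1/3}\lesssim S$ and $\|w^2/h\|_\infty\le\int|(w^2/h)'|\lesssim1+G$.

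Now write \eqref{F} as $h^{-3}F+\kappa F''''=-\frac12(h^{-2})_z$. Since $h-1\in H^1_tL^2_z$, difference quotients show that $F\in H^1_tH^3_z$ on compact subintervals of $[0,T_1)$. The derivative $\dot F=\partial_tF$ solves
$$\dot F+\kappa h^3\dot F''''=v_z+3wv/h .$$
Test this equation with $\dot F$. By \eqref{geo} and \eqref{interp},
$$\Big|\int v\dot F'\Big|=\Big|\int Q(\varphi\dot F')'+\int v(1-\varphi)\dot F'\Big|\lesssim\cD\tn{\dot F},\qquad
\Big|\int\frac{wv\dot F}h\Big|\lesssim\|w/h\|\,\cD\tn{\dot F}.$$
By \eqref{static}, $\|w/h\|\lesssim\delta^{-1/4}\lesssim S$. So $B=\varphi F$ satisfies
\begin{equation}\label{dyn}
\|\partial_tB\|+\|h^{3/4}\partial_tB'\|+\|h^{3/2}\partial_tB''\|\lesssim\cD S .
\end{equation}

\medskip\noindent{\bf Step 2: the test pair.}
Let $\Phi(s)=(3s-s^3)/2$ for $s\le1$ and $\Phi(s)=1$ for $s\ge1$. Put
$$\Psi=B\,\Phi(r/h),\qquad \bq=(\partial_r\Psi,-\partial_z\Psi),\qquad \psi=-B',\qquad \bxi=\big(e^{(r-1)\partial_z^2}\psi\big)\be_r ,$$
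where $e^{s\partial_z^2}$ is the Dirichlet heat semigroup on $(0,1)$. Expansion in a sine series gives
$$\|\bxi\|_{H^1}\lesssim\|\psi\|_{H^1},\qquad \|\bxi\|\lesssim\|B\|,\qquad \|\partial_t\bxi\|\lesssim\|\partial_tB\| .$$
The field $\partial_t\bq$ involves $v_z$, so Lemma~\ref{wide} does not apply directly. First replace $h$ in $\Psi$ by $\lambda h_\sigma$, where $\lambda<1$ and $h_\sigma$ is a mollification in time with $\lambda h_\sigma<h$. Then \eqref{mom} holds. With $\Psi^\circ=\Psi-B$, an integration by parts gives
\begin{equation}\label{qt}
\int_{\Omega_F}\bu\cdot\partial_t\bq=\int_{\Omega_F}\big(u_z\,\partial_r\partial_t\Psi^\circ+\partial_zu_r\,\partial_t\Psi^\circ-u_r\,\partial_tB'\big).
\end{equation}
The right-hand side involves only $h_\sigma$ and $\partial_th_\sigma$. As $\sigma\to0$ and $\lambda\to1$, the fields $\bq$ converge in $H^1$ for a.e.\ $t$, boundedly on compact time intervals. Hence \eqref{mom} holds for our pair in the sense of distributions on $(0,T_1)$, with its first term given by \eqref{qt}.

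\medskip\noindent{\bf Step 3: the estimate.}
Differentiating $\Psi$ and using \eqref{err}, we get
$$\|\partial_z\bq\|^2_{L^2(\Omega_F)}\lesssim\int\Big(hB''^2+\frac{B'^2}h+\frac{B^2h_z^2}{h^3}+\frac{B^2h_{zz}^2}h\Big)\lesssim S(1+G).$$
Similarly $\|\bq\|^2_{L^2(\Omega_F)}\lesssim S$, so $|\Lambda|\lesssim S^{1/2}$. We go through the terms of \eqref{mom}.

\emph{Fluid viscosity.} In the fluid, $\partial_rq_z=-3Br/h^3$ and $\partial_rq_r=-\partial_zq_z$. Therefore
$$\int\nabla\bu:\nabla\bq=3\int_0^1\frac{QB}{h^3}+O(\cD\|\partial_z\bq\|).$$
Write $B=h_z+w-(1-\varphi)F$. Since $\int_0^1Qh_z/h^3=\frac12S'+\frac12\int v$, where $S'=dS/dt$, we obtain
$$\int\nabla\bu:\nabla\bq=\tfrac32S'+O\big(\cD S^{1/2}(1+G)^{1/2}\big).$$

\emph{Convection.} All entries of $h^2\nabla\bq$ except $h^2\partial_zq_r$ are bounded, by \eqref{static}. By \eqref{geo} they contribute $O(\cD^2)$. The remaining entry contributes at most
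$$\|\bu\|_*\,\sup_z\|u_z(z,\cdot)\|_{L^2}\,\|\partial_zq_r\|\lesssim\cD\|\partial_z\bq\|,$$
because each of the first two factors is $O(\cD^{1/2})$.

\emph{Inertia.} We have $|\partial_t\Psi^\circ|+h|\partial_r\partial_t\Psi^\circ|\lesssim|\partial_tB|+|v|/h$, and $\int v\,\partial_t\psi=-\int Q\,\partial_tB''$. By \eqref{geo} and \eqref{dyn}, the three terms of \eqref{mom} with a time derivative of the test pair are $O(\cD^2S)$.

\emph{Structure.} By \eqref{G} and \eqref{static}, $a_W(\eta,\psi)=\alpha G+O(1)$. The terms $\gamma\int v_z\psi_z$ and $a_S(\bd,\bxi)$ are $O(\cD(1+G)^{1/2})$.

Young's inequality now gives
$$\big(\Lambda+\tfrac32S\big)'+\tfrac\alpha2G\lesssim\cD^2S .$$
Since $|\Lambda|\lesssim S^{1/2}$ and $S$ is continuous at $t=0$, Gronwall's lemma bounds $S$. Then \eqref{geo} bounds $\delta$ from below.
\end{proof}

\subsection{Contact for a viscoelastic membrane}
\begin{theorem}\label{contact}
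Let $\alpha=0$ and $m,\beta,\gamma>0$, and let $P$ be given, for instance $P=0$. For every $T>0$ there are data \eqref{IC} such that every weak solution satisfies $\min_zh(t,z)=0$ for some $t\le T$. The initial velocity $\bu_0$ can be taken smooth, divergence free and compatible with all the kinematic conditions.
\end{theorem}

The initial wall has a cusp pointing at the bottom. We show that the viscosity of the membrane preserves the cusp for a short time, and that the drag on the cusp is too weak to stop it.

\begin{proof}
Translate $\omega$ to $(-\frac12,\frac12)$. Let $Z$ be smooth and nondecreasing, with $Z=0$ on $(-\infty,\frac12]$ and $Z=1$ on $[1,\infty)$. Let $Y_0\not\equiv0$ be smooth, odd, supported in $\{1\le|x|\le2\}$, and nonnegative for $x>0$. For small $\ell>0$ take
$$h_0=\ell^2+(1-\ell^2)|2z|^{2/3},\qquad \bu_0=(\partial_r,-\partial_z)\big[\ell^{1/2}Y_0(z/\ell)Z(r/\ell)\big],$$
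$$v_0=-\ell^{-1/2}Y_0'(z/\ell),\qquad \bd_0=\eta_0\be_r,\qquad \bV_0=v_0\be_r .$$
Since $h_0>|z|$, these data are compatible. Their energy is bounded independently of $\ell$.

Suppose that, for a sequence $\ell\to0$, there are weak solutions with $h>0$ on $[0,\ell^2]$. We shall reach a contradiction. All constants below are independent of $\ell$ and of $\min h$. Put
$$\delta(t)=h(t,0),\qquad \cD=1+\|\nabla\bu\|+\|v_z\|,\qquad\text{so that }\int_0^1\cD^2\lesssim1 .$$
By (F2) applied to $\bu-v\be_r$, we have $\|\bu\|_{H^1(\Sigma_M)}\lesssim\cD$. Also $\|\bu\|_{L^2(\Sigma_M)}\lesssim1$, because $m>0$. Interpolation and \eqref{EE} give, for $t\le\ell^2$,
\begin{equation}\label{basic}
\begin{gathered}
\|\bu\|_{L^4}^2\lesssim\cD,\qquad \|\bu\|^2_{L^6}\lesssim\cD^{4/3},\qquad |\delta'|\lesssim\cD^{1/2},\qquad \delta\lesssim\ell^{3/2},\\
|h-\delta|\lesssim|z|^{1/2},\qquad \|h-h_0\|_\infty\lesssim\ell .
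\end{gathered}
\end{equation}

We use Lemma~\ref{wide}(b) with $\bq=(\partial_r\Psi,-\partial_z\Psi)$ and with $\bxi$ as in \eqref{layer}. Above the wall, $\Psi$ will equal a time-independent function $B(z)$ of compact support, so $\psi=-B'$. Integrating \eqref{mom}, we get for a.e.\ $t\le\ell^2$
\begin{equation}\label{int}
m\int(v(t)-v_0)\psi+\int_0^t\!\!\int(\beta h_z+\gamma v_z)\psi'=\int_0^t\!\!\int_{\Omega_F}\big((\bu\cdot\nabla)\bq\cdot\bu-\nabla\bu:\nabla\bq\big)+O(\mathcal R),
\end{equation}
where
$$\mathcal R=\sup_{[0,t]}\|\bq\|_{L^2(\Omega_F)}+\int_0^t\|\partial_t\bq\|_{L^2(\Omega_F)}+\sigma^{1/2}\|\psi\|+\ell^2\big(\sigma^{1/2}\|\psi'\|+\sigma^{-1/2}\|\psi\|\big).$$

\medskip\noindent{\bf Step 1: the cusp persists.}
We claim that, for small $\ell$,
\begin{equation}\label{cusp}
h(t,z)\ge\delta(t)+|z|^{2/3}\qquad\text{for }t\le\ell^2 .
\end{equation}
Inequality \eqref{cusp} implies $h>|z|$, and $h_0>|z|$. By continuity it therefore suffices to prove \eqref{cusp} on any interval $[0,t_1]$ on which $h\ge|z|$.

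Fix $\varphi\in C_c^\infty(-\frac14,\frac14)$ with $\varphi=1$ on $[-\frac18,\frac18]$. For $0<\lambda\le\frac18$ let
$$B(z)=-\varphi(z)\int_0^z\min(s^+/\lambda,1)\,ds,\qquad\text{so that}\qquad\psi'=\lambda^{-1}{\bf 1}_{(0,\lambda)}+O(1).$$
Let $\lambda_j=2^{-j}$, and let $(\zeta_j)$ be a dyadic partition of unity on $(0,\infty)$ with $\operatorname{supp}\zeta_j\subset(\lambda_j,4\lambda_j)$. Only the indices $j\ge3$ meet the support of $B$. Choose $K$ so that $|h-\delta|\le(K-1)\lambda_j^{1/2}$ for $|z|\le4\lambda_j$, and set
$$k_j(t)=(\delta(t)-K\lambda_j^{1/2})^+,\qquad \Psi=\sum_{j\ge3}\zeta_j(z)B(z)\,Z\Big(\frac{r-k_j(t)}{\lambda_j}\Big).$$
On the support of $\zeta_j$ we have
$$k_j+\lambda_j\le h\le k_j+2K\lambda_j^{1/2};$$
when $k_j=0$, the first inequality comes from $h\ge|z|$. Hence $\Psi=B$ above the wall and $\Psi=0$ on the bottom.

Let $\Psi_j$ be the $j$-th summand and $A_j=1/\max(\lambda,\lambda_j)$. Then
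$$|\nabla\Psi_j|+|\nabla^2\Psi_j|\lesssim A_j,\qquad |\partial_t\nabla\Psi_j|\lesssim|\delta'|A_j ,$$
and the support of $\Psi_j$ meets the fluid in a set of area $O(\lambda_j^{3/2})$. The supports have bounded overlap, so $\bq$ is admissible in Lemma~\ref{wide}. Since $\sum_jA_j^2\lambda_j^{3/2}\lesssim\lambda^{-1/2}$,
$$\|\bq\|_{H^1(\Omega_F)}\lesssim\lambda^{-1/4},\qquad \|\partial_t\bq\|_{L^2(\Omega_F)}\lesssim|\delta'|\lambda^{-1/4}.$$
With $\sigma=\lambda^{1/2}$, the right-hand side of \eqref{int} is thus $O(\lambda^{-1/4})$. For $g=h-\delta$ this reads
$$\gamma\big(g(t,\lambda)-g(0,\lambda)\big)+\beta\int_0^tg(s,\lambda)\,ds=O(\lambda^{3/4}).$$
Therefore $g(t,\lambda)=e^{-\beta t/\gamma}g(0,\lambda)+O(\lambda^{3/4})$. The same holds at $z=-\lambda$.

For small $\ell$ we have $e^{-\beta t/\gamma}g(0,z)\ge\frac32|z|^{2/3}$. Since $\frac34>\frac23$, this proves \eqref{cusp} for $|z|\le\lambda_*$, with $\lambda_*>0$ independent of $\ell$. For $|z|\ge\lambda_*$ it follows from $\|h-h_0\|_\infty\lesssim\ell$.

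\medskip\noindent{\bf Step 2: the drag is small.}
Let $Y\in C_c^\infty(\R)$ satisfy $Y(x)=cx$ for $|x|\le x_0$, for some $c\in\R$ and $x_0>0$. Constants may now depend on $Y$. Put $B(z)=\ell Y(z/\ell)$, $\rho=(z^2+r^2)^{1/2}$ and
$$\Theta=1-\Big(1-Z\big(r/|z|^{2/3}\big)\Big)\frac2\pi\arctan\frac{|z|}r,\qquad \Psi=B(z)\,\Theta\,Z\big(\rho/\delta(t)\big).$$
The function $\Psi$ is smooth in space and vanishes on the bottom. By \eqref{cusp} it equals $B$ above the wall. We have $|\nabla\Theta|\lesssim1/\rho$, $|\nabla^2\Theta|\lesssim1/(|z|\rho)$ and $|B|\lesssim|z|$. Hence
$$|\bq|\lesssim1,\qquad |\nabla\bq|\lesssim|B''|+\rho^{-1}{\bf 1}_{\{\rho\ge\delta/2\}},\qquad |\partial_t\bq|\lesssim|\delta'|\,\delta^{-1}{\bf 1}_{\{\rho\le\delta\}} .$$
The support of $\bq$ lies in $\{|z|\le C\ell\}$, where the fluid has area $O(\ell^{3/2})$. So $\|B''\|_{L^2(\Omega_F)}\lesssim\ell^{-1/4}$, and with $\sigma=\ell$ we get $\mathcal R\lesssim\ell^{3/4}$. The term with $\beta$ in \eqref{int} is $O(\ell^{3/2})$. Since $1/\rho\in L^{3/2}(\Sigma_M)$, the convective term is bounded by
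$$C\int_0^{\ell^2}\big(\ell^{-1/4}\cD+\cD^{4/3}\big)\lesssim\ell^{2/3}.$$

For the viscous term we compare $\bq$ with Taylor's scraping flow \cite{Ta},
$$\bq^0=(\partial_r,-\partial_z)\Psi^0,\qquad\Psi^0=\frac2\pi z\arctan\frac r{|z|},$$
considered separately for $z>0$ and $z<0$. It satisfies $|\nabla\bq^0|\lesssim1/\rho$. Let
$$\vartheta=Z\big(\rho/(2\delta)\big)\big(1-Z(\rho/(x_0\ell))\big).$$
In the region $\{2\delta\le\rho\le x_0\ell/2,\ r\le|z|^{2/3}/2\}$ we have $\bq=c\bq^0$ and $\vartheta=1$. The integral of $\rho^{-2}$ over the rest of $\Sigma_M\cap\{|z|\le C\ell,\ \rho\ge\delta/2\}$ is bounded; in the cusp $\{r\ge|z|^{2/3}/2\}$ this is because $\int_0^Mr^{3/2}r^{-2}dr<\infty$. Therefore
$$\int_{\Omega_F}\nabla\bu:\nabla\bq=c\int_{\Sigma_M}\vartheta\,\nabla\bu:\nabla\bq^0+O(\ell^{-1/4}\cD).$$

For $z>0$ a direct computation gives $\Delta\bq^0=\nabla p^0$ with $p^0=4z/(\pi\rho^2)$. It also gives $\partial_rq^0_z=0$ on $r=0$ and $\partial_zq^0_r=4/(\pi r)$ on $z=0$. We have $u_r=0$ on $r=0$, and $\bu=\delta'\be_r$ on $\{z=0,\ r>\delta\}$. Integration by parts in the quarter plane yields
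$$\int_{\{z>0\}}\vartheta\,\nabla\bu:\nabla\bq^0=-\frac4\pi\,\delta'A(\delta)+O\Big(\int\frac{|\bu|\,|\nabla\vartheta|}\rho\Big),\qquad A(\delta)=\int_0^\infty\vartheta|_{z=0}\,\frac{dr}r .$$
On a quarter circle of radius $\rho>\delta$, the component $u_z$ vanishes at one end and $u_r$ at the other. So $|\bu|$ is bounded there by twice the integral of $|\nabla\bu|$ along the arc. As $\nabla\vartheta$ is supported in two dyadic annuli and $|\nabla\vartheta|\lesssim1/\rho$, the error term is $O(\cD)$. The half $z<0$ is symmetric.

The main term is a time derivative. Since $0\le A(s)\le\log(x_0\ell/s)$ and $\delta\lesssim\ell^{3/2}$,
$$\Big|\int_0^t\delta'A(\delta)\Big|=\Big|\int_{\delta(0)}^{\delta(t)}A(s)\,ds\Big|\lesssim\ell^{3/2}|\log\ell| .$$
Finally $\int_0^{\ell^2}\ell^{-1/4}\cD\lesssim\ell^{3/4}$. Altogether, with $\psi=-Y'(z/\ell)$,
\begin{equation}\label{heat}
m\int(v(t)-v_0)\psi+\gamma\int_0^t\!\!\int v_z\psi'=O(\ell^{2/3})\qquad\text{for a.e. }t\le\ell^2 .
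\end{equation}

\medskip\noindent{\bf Step 3: rescaling.}
Continue $v$ by zero and set $v_\ell(s,x)=\ell^{1/2}v(\ell^2s,\ell x)$. These functions are bounded in $L^\infty(0,1;L^2(\R))\cap L^2(0,1;H^1(\R))$. Let $\bar v$ be a weak limit. Dividing \eqref{heat} by $\ell^{1/2}$, we obtain for a.e.\ $s\in(0,1)$
$$m\int_\R(\bar v(s)+Y_0')\,Y'+\gamma\int_0^s\!\!\int_\R\partial_x\bar v\,Y''=0 .$$
The admissible functions $Y'$ are the elements of $C_c^\infty(\R)$ that are constant near $0$ and have zero integral on each half line. They are dense in $H^1(\R)$. So $\bar v$ is the unique finite energy solution of $m\partial_s\bar v=\gamma\partial_x^2\bar v$ with initial value $-Y_0'$.

Let $K_s$ be the corresponding heat kernel. The sign condition on $Y_0$ gives
$$\bar v(s,0)=\int_\R K_s'(x)Y_0(x)\,dx<0\qquad\text{for all }s>0 .$$
On the other hand, $\delta(\ell^2)>0$ and $\delta(0)=\ell^2$, so
$$\int_0^1v_\ell(s,0)\,ds=\ell^{-3/2}\big(\delta(\ell^2)-\ell^2\big)\ge-\ell^{1/2}.$$
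The left-hand side is a continuous linear functional on $L^2(0,1;H^1(\R))$. Hence $\int_0^1\bar v(s,0)\,ds\ge0$, a contradiction. For all small $\ell$, therefore, every weak solution reaches contact by the time $\ell^2$.
\end{proof}

\section{Conclusions}
The fluid-multi-layered-structure problem has a weak solution for all times. The construction needs only that the elastic energy of the thin layer make the wall continuous. It needs neither a positive radius nor a thin layer with mass.

In two dimensions, the alternative in the theorem of \cite{MC} is decided differently for different thin layers. With bending stiffness, contact never occurs. For a viscoelastic membrane it does occur for some data, so the continuation given by Theorem~\ref{main} is really needed. In all cases the channel never closes along an interval.

For the undamped wave equation, $\alpha=\gamma=0$, we have proved global existence and Theorem~\ref{size}, but we have neither excluded nor produced contact. The proof of Theorem~\ref{nocontact} uses the $H^2$ bound on the wall, and the proof of Theorem~\ref{contact} uses the viscosity of the wall to preserve a cusp. We also do not know whether the contact set always has measure zero. As in \cite{CGH}, no law is imposed on the reaction at contact points, and we make no claim of uniqueness.

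\end{document}
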